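\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ot}{\otimes}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\varepsilon}

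\begin{document}
\title{Loop Algebras of Kac-Moody Algebras:\\
A Short Proof of the Isomorphism Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Allison, Berman and Pianzola classified the loop algebras of a
symmetrizable Kac-Moody Lie algebra in terms of outer automorphisms.
We give a short proof of their theorem that uses neither Galois
cohomology nor normal forms for finite order automorphisms.
\end{abstract}

\section{Introduction}

A finite order automorphism $\sg$ of a Lie algebra $\g$ gives rise to a
twisted loop algebra $L(\g,\sg)$. Kac used this construction, with $\g$
finite dimensional and simple, to realize the affine algebras
\cite[Chapter 8]{K}. With $\g$ affine, it is a basic tool in the study of
extended affine Lie algebras of nullity 2 \cite{ABP2}. In both settings
one wants to know which automorphisms produce the same loop algebra.

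To state the answer, let $k$ be algebraically closed of characteristic 0,
and let $\g=\g(A)$ for an indecomposable symmetrizable generalized Cartan
matrix $A$. There is a projection $p$ of $\Aut(\g)$ onto the finite group
$\Out(A)$ of outer automorphisms (see \S\ref{Sec:KM}). For
$\mu_1,\mu_2\in\Out(A)$, write $\mu_1\sim\mu_2$ if $\mu_1$ is conjugate
in $\Out(A)$ to $\mu_2$ or to $\mu_2^{-1}$. Allison, Berman and Pianzola
\cite{ABP1} proved that
\[
L(\g,\sg_1)\simeq_k L(\g,\sg_2)\iff p(\sg_1)\sim p(\sg_2)
\]
for all $\sg_1,\sg_2$ of finite order. They also proved that $L(\g,\sg)$
determines $\g$, and that the same statements hold for loop algebras of
the derived algebra $\g'$. We reprove all of this in Theorems
\ref{Thm:Necessary} and \ref{Thm:Main} and Corollary \ref{Cor:Main}.

For finite dimensional $\g$ the result is due to Kac and to Peterson and
Kac \cite{K,PK}, and Pianzola has given a cohomological proof \cite{P1}.
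For general $\g$, the only proof we know is that of \cite{ABP1}, part of
which is extended in \cite[\S6]{ABP2}. There, necessity is obtained by
nonabelian Galois cohomology. Sufficiency, the harder half, starts from
the Kac-Wang normal forms \cite{KW} for semisimple automorphisms of the
first and second kind. A diagonal factor is removed by an ``erasing''
theorem. For the second kind another factor remains, and it is removed
after a change of Cartan subalgebra.

Our method is to erase everything that is connected. The automorphisms of
$\g$ that stabilize a finite dimensional generating subspace form a
linear algebraic group. We show by an elementary argument that finite
order elements in the same component of this group have isomorphic loop
algebras (Theorem \ref{Thm:Erasing}). Normal forms are then unnecessary,
since it is enough to place two automorphisms in one such component. We
do so twice, using the fixed point theorem for buildings. The first move
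makes $\sg$ stabilize the Cartan subalgebra, and the second takes it into
$\Out(A)$. Both kinds of automorphism are handled together. The structure
theory that we quote is listed in \S\ref{Sec:KM}, and none of it concerns
loop algebras.

Several ideas below are borrowed. The proof of necessity is the argument
of \cite{ABP1} (compute the centroid, then pass to a function field),
with the cohomology and the lifting from $\g'$ to $\g$ taken out.
Shifting degrees by a cocharacter is Kac's device
\cite[Proposition 8.5]{K}. The density argument in \S\ref{Sec:Erasing} is
of the classical kind that goes back to Gantmacher \cite{G}, and
cohomological counterparts of Theorem \ref{Thm:Erasing} are found in
\cite{P1,P2}. Intersecting finite type parabolics of opposite signs is a
standard technique \cite{KW,CM}. The contribution of this note is the way
these ideas combine to replace the normal forms.

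\medskip\noindent\emph{Assumptions and notation.}
The field $k$ is algebraically closed of characteristic 0, and $\ot$
means $\ot_k$. We fix primitive $m$th roots of unity $\zeta_m$ with
$\zeta_{\ell m}^{\ell}=\zeta_m$, and define a homomorphism
$\zeta:\Q\to k^\times$ by $\zeta(j/m)=\zeta_m^j$. Let
\[
R=k[t,t^{-1}]\ \subset\ S=\bigoplus_{q\in\Q}k\,t^q\ \subset\ K,
\]
where $S$ is the group algebra of $\Q$ and $K$ is its field of fractions.
Let $\gamma$ be the $k$-automorphism of $K$ with
$\gamma(t^q)=\zeta(q)t^q$. The identity component of an algebraic group
$G$ is written $G^\circ$. For linear algebraic groups we refer to
\cite{B}.

\section{Loop algebras}\label{Sec:Loop}

Let $\sg$ be a finite order automorphism of a Lie algebra $\fa$ over $k$.
Its \emph{loop algebra} is the $R$-algebra
\[
L(\fa,\sg)=\bigoplus_{q\in\Q}\fa^q\ot t^q\ \subset\ \fa\ot S,
\qquad \fa^q=\{x\in\fa:\sg x=\zeta(q)x\}.
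\]
If $\sg^m=1$, only $q\in\frac1m\Z$ contribute, and putting $z=t^{1/m}$
gives the usual definition. We write
\[
\sg\approx\tau\quad\text{if}\quad L(\fa,\sg)\simeq_R L(\fa,\tau).
\]

\begin{lemma}\label{Lemma:Basic}
\begin{itemize}
\item[\rm(a)] $\phi\sg\phi^{-1}\approx\sg$ for $\phi\in\Aut(\fa)$, and
$L(\fa,\sg^{-1})\simeq_k L(\fa,\sg)$.
\item[\rm(b)] The derived algebra of $L(\fa,\sg)$ is
$L(\fa',\sg|_{\fa'})$.
\item[\rm(c)] $L(\fa,\sg)$ is fixed pointwise by $\sg^{-1}\ot\gamma$, and
it has an $R$-basis that is a $K$-basis of $\fa\ot K$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use $\phi\ot1$ and the substitution $t^q\mapsto t^{-q}$. For
(b), note that $(\fa')^q=\sum_r[\fa^r,\fa^{q-r}]$. The first claim in (c)
is clear. For the second, take the elements $x\ot t^q$ with $0\le q<1$
and $x$ running through a basis of $\fa^q$.
\end{proof}

\section{Erasing in a connected group}\label{Sec:Erasing}

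Suppose that $\fa$ is generated by a finite dimensional subspace $V$, and
put
\[
G_V=\{\phi\in\Aut(\fa):\phi V=V\}.
\]
Write $\fa=\ff/\fr$, where $\ff$ is the free Lie algebra on $V$. Then
$G_V$ is the stabilizer of $\fr$ in $\GL(V)$, that is, the common
stabilizer of the subspaces $\fr\cap\ff_{\le n}$ of the finite
dimensional rational modules $\ff_{\le n}$. So $G_V$ is a linear
algebraic group acting rationally on $\fa$.

\begin{lemma}\label{Lemma:Torsion}
Each component of a linear algebraic group over $k$ contains an element
of finite order.
\end{lemma}

\begin{proof}
Let $g$ be in the component, let $C$ be the closure of
$\langle g\rangle$, and choose $n\ge1$ with $g^n\in C^\circ$. The
connected commutative group $C^\circ$ is the product of a torus and a
vector group, so $g^n=c^n$ for some $c\in C^\circ$. Take $gc^{-1}$.
\end{proof}

\begin{theorem}\label{Thm:Erasing}
If $\sg$ and $\tau$ have finite order and lie in the same component of
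$G_V$, then $\sg\approx\tau$.
\end{theorem}

\begin{proof}
Let $G=G_V$, and let $Z_\sg$ be the centralizer of $\sg$ in $G$. We first
show that
\begin{equation}\label{Eq:Commuting}
\rho\approx\sg\quad\text{for every $\rho\in Z_\sg^\circ\sg$ of finite
order.}
\end{equation}
The element $c=\rho\sg^{-1}\in Z_\sg^\circ$ commutes with $\sg$, so it
has finite order $N$. It therefore lies in a torus of $Z_\sg^\circ$
\cite[11.10]{B}, where its coordinates are powers of $\zeta_N$. Hence
$c=\lambda(\zeta_N)$ for a cocharacter $\lambda$ of $Z_\sg^\circ$. The
weight spaces of $\lambda$ give a $\sg$-stable grading
$\fa=\bigoplus_{n\in\Z}\fa(n)$, and $\rho=\zeta(n/N)\sg$ on $\fa(n)$.
Thus the $S$-algebra automorphism
\[
x\ot t^q\mapsto x\ot t^{q+n/N}\qquad(x\in\fa(n))
\]
of $\fa\ot S$ carries $L(\fa,\sg)$ onto $L(\fa,\rho)$. This proves
\eqref{Eq:Commuting}.

Next consider the morphism
\[
G^\circ\times Z_\sg^\circ\to G^\circ\sg,\qquad
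(h,c)\mapsto h\,c\sg\,h^{-1}.
\]
After right translation by $\sg^{-1}$, its differential at $(1,1)$ is
$(x,y)\mapsto(1-\Ad\sg)x+y$. This is surjective, since $\Ad\sg$ is
diagonalizable and $\Lie Z_\sg=\ker(1-\Ad\sg)$ \cite[9.1]{B}. So the
conjugates of $Z_\sg^\circ\sg$ cover a dense open subset of the
irreducible variety $G^\circ\sg=G^\circ\tau$. The same holds for $\tau$.
Replacing $\sg$ and $\tau$ by conjugates, we may therefore assume that
there is an element
\[
g\in Z_\sg^\circ\sg\cap Z_\tau^\circ\tau.
\]
The component of $Z_\sg\cap Z_\tau$ through $g$ lies in both
$Z_\sg^\circ\sg$ and $Z_\tau^\circ\tau$. By Lemma \ref{Lemma:Torsion} it
contains an element $\rho$ of finite order, and \eqref{Eq:Commuting}
gives $\sg\approx\rho\approx\tau$.
\end{proof}

\section{Kac-Moody algebras and their automorphisms}\label{Sec:KM}

From now on $\g=\g(A)$ is the Kac-Moody algebra of an indecomposable
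symmetrizable generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$. As in
\cite{K}, it has Cartan subalgebra $\h$, Chevalley generators $e_i,f_i$,
roots $\Delta=\Delta^+\cup\Delta^-$, root lattice $Q$, and Weyl group
$W=\langle s_i:i\in I\rangle$. Its centre $\fc\subset\h\cap\g'$ is also
the centralizer of $\g'$. For $w\in W$, let $n_w$ be the product of the
automorphisms $\exp(\ad f_i)\exp(-\ad e_i)\exp(\ad f_i)$ along a reduced
word for $w$. Then $n_w\h=\h$ and $n_w\g_\alpha=\g_{w\alpha}$.

We use the following subgroups of $\Aut(\g)$.
\begin{itemize}
\item $E$ is generated by the $\exp(\ad x)$ with $x\in\g_\alpha$ and
$\alpha$ real.
\item $T=\Hom(Q,k^\times)$ acts by scalars on the root spaces and
trivially on $\h$.
\item $U$ consists of the automorphisms fixing $\g'$ pointwise. These are
the maps $1+\eta$ with $\eta\in\Hom_k(\g/\g',\fc)$, so $U$ is a vector
group.
\item $D=T\times U$.
\end{itemize}
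Note that \emph{an automorphism stabilizing $\h$ and every root space
lies in $D$}. Indeed, modulo $T$ it fixes each $e_i$, and the relation
$[[e_i,f_i],e_i]=2e_i$ then forces it to fix each $f_i$.

The group $\Aut(A)$ of diagram automorphisms is embedded in $\Aut(\g)$ as
in \cite[4.19]{KW}. Its elements $\nu$ stabilize $\h$, satisfy
$\nu e_i=e_{\nu i}$ and $\nu f_i=f_{\nu i}$, and commute with the
Chevalley involution $\omega$. Put $\Out(A)=\Aut(A)$ if $A$ has finite
type, and $\Out(A)=\langle\omega\rangle\times\Aut(A)$ otherwise.

For $X\subseteq I$, let $W_X$ and $\Delta_X$ be the subgroup and the root
subsystem generated by $X$. If $W_X$ is finite, we say that $X$ has
\emph{finite type}; then $\Delta_X$ is a finite set of real roots. Put
\[
\fb^\pm=\h\oplus\bigoplus_{\alpha\in\Delta^\pm}\g_\alpha,\qquad
\fl_X=\h\oplus\bigoplus_{\alpha\in\Delta_X}\g_\alpha,\qquad
\fp_X^\pm=\fb^\pm+\fl_X.
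\]

We quote four standard results. The first is needed even to define $p$.

\medskip\noindent
\textbf{(F1)} \emph{The Peterson-Kac theorem} (\cite[Theorem 2]{PK}; see
also \cite{KW}). Over any field of characteristic 0, the Lie algebra
$\g'$ determines $A$ up to renumbering, and
\[
\Aut(\g)=ED\rtimes\Out(A),\qquad \Aut(\g')=ET\rtimes\Out(A),
\]
where in the second formula the groups are restricted to $\g'$. We write
$p$ for both projections onto $\Out(A)$, so that $p(\sg|_{\g'})=p(\sg)$.

\medskip\noindent
\textbf{(F2)} \emph{Automorphisms of the root system}
\cite[\S\S5.9--5.10]{K}. The group $W\rtimes\Aut(A)$ acts faithfully on
$Q$, and every automorphism of $Q$ that preserves $\Delta$ has the form
$\pm u$ with $u\in W\rtimes\Aut(A)$. In finite type the sign can be taken
to be $+$.

\medskip\noindent
\textbf{(F3)} \emph{The Bruhat and Birkhoff decompositions} (\cite{PK};
see also \cite[Chapter 7]{M}). For each sign, the $E$-conjugates of
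$\fb^\pm$ are the chambers of a building $\mathcal B^\pm$ of type $W$, in
which the Weyl distance from $g\fb^\pm$ to $gn_w\fb^\pm$ is $w$ for
$g\in E$. The sum of the chambers in the $X$-residue of $g\fb^\pm$ is
$g\fp_X^\pm$. Every pair $(g\fp_X^+,g'\fp_Y^-)$ with $g,g'\in E$ is
$E$-conjugate to $(\fp_X^+,n_w\fp_Y^-)$ for some $w\in W$.

\medskip\noindent
\textbf{(F4)} \emph{The fixed point theorem} \cite[\S11]{D}. A finite
group of automorphisms of a building of finite rank stabilizes a residue
of finite type.

\medskip
In (F4) the automorphisms may permute the types. Indeed, the Davis
realization is the complex of chains of finite type residues. If all
edges of its Coxeter cells are given the same length, its complete CAT(0)
metric is invariant under such automorphisms too. The Bruhat-Tits theorem
\cite[Theorem 11.23]{AB} gives a fixed point, and each residue in the
chain supporting that point is stable.

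\section{Necessity}\label{Sec:Necessary}

Recall that the \emph{centroid} of a Lie algebra consists of the
$k$-linear endomorphisms $\chi$ with $\chi[x,y]=[\chi x,y]=[x,\chi y]$.

\begin{lemma}\label{Lemma:Centroid}
If $\sg\in\Aut(\g')$ has finite order, the centroid of $L=L(\g',\sg)$ is
$R$.
\end{lemma}

\begin{proof}
Let $\chi$ be in the centroid. For $r\in R$ we have
$\chi(r[x,y])=[rx,\chi y]=r\chi[x,y]$. Since $\g'$ is perfect, so is $L$,
and hence $\chi$ is $R$-linear. By Lemma \ref{Lemma:Basic}(c) it extends
to a $K$-linear element of the centroid of $\g'\ot K$, where we now work.

Fix $i\in I$ and put $h=[e_i,f_i]$. For $\beta\in\Delta$ and
$y\in\g_{-\beta}$, the element $[\chi h,y]=[h,\chi y]$ has no component
of degree 0. So the degree $\beta$ component of $\chi h$ commutes with
$\g_{-\beta}$, and it vanishes by \cite[Theorem 2.2]{K}. Thus $\chi h$
has degree 0, and $\chi e_i=\frac12[\chi h,e_i]=ce_i$ for some $c\in K$.
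The kernel of $\chi-c$ is an ideal containing $e_i$. As $A$ is
indecomposable, it is all of $\g'\ot K$. Finally $cL\subseteq L$, so
$c\in R$ by Lemma \ref{Lemma:Basic}(c).
\end{proof}

\begin{theorem}\label{Thm:Necessary}
For $i=1,2$, let $\g_i=\g(A_i)$ be an indecomposable symmetrizable
Kac-Moody algebra, and let $\sg_i\in\Aut(\g_i')$ have finite order. Let
$f:L(\g_1',\sg_1)\to L(\g_2',\sg_2)$ be a $k$-algebra isomorphism.
\begin{itemize}
\item[\rm(a)] $A_1$ and $A_2$ agree up to renumbering, and so
$\g_1\simeq\g_2$.
\item[\rm(b)] If $\g_1=\g_2$, then $p(\sg_1)\sim p(\sg_2)$. If moreover
$f$ is $R$-linear, then $p(\sg_1)$ and $p(\sg_2)$ are conjugate.
\end{itemize}
The same holds with $\g_i$ in place of $\g_i'$.
\end{theorem}

\begin{proof}
The last sentence follows from the rest by Lemma \ref{Lemma:Basic}(b).

By Lemma \ref{Lemma:Centroid} there is $\theta\in\Aut_k(R)$ with
$f(rx)=\theta(r)f(x)$. We have $\theta(t)=at^\ep$ with $a\in k^\times$
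and $\ep=\pm1$, and $\ep=1$ if $f$ is $R$-linear. Since $k^\times$ is
divisible, there is a homomorphism $q\mapsto a^q$ from $\Q$ to $k^\times$
with $a^1=a$. Extend $\theta$ to $K$ by $\theta(t^q)=a^qt^{\ep q}$. Then
$\theta\gamma\theta^{-1}=\gamma^\ep$.

By Lemma \ref{Lemma:Basic}(c), $f$ extends to a $\theta$-semilinear
isomorphism $F:\g_1'\ot K\to\g_2'\ot K$. Thus $F=\phi\circ(1\ot\theta)$
for a $K$-algebra isomorphism $\phi$, and (a) follows from (F1) over $K$.

Now let $\g_1=\g_2$. The maps $F(\sg_1^{-1}\ot\gamma)F^{-1}$ and
$(\sg_2^{-1}\ot\gamma)^\ep$ are both $\gamma^\ep$-semilinear, and both
fix $L(\g_2',\sg_2)$ pointwise. So they are equal, which means that
\[
\phi\,(\sg_1^{-1}\ot1)=(\sg_2^{-\ep}\ot1)\,\psi,\qquad\text{where }\
\psi=(1\ot\gamma^\ep)\,\phi\,(1\ot\gamma^\ep)^{-1}.
\]
Conjugation by $1\ot\gamma$ stabilizes the groups $E$ and $T$ formed over
$K$, and it fixes $\Out(A_1)$ pointwise. Hence $p(\psi)=p(\phi)$, where
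$p$ is now the projection over $K$. Applying $p$ to the displayed
equation gives
$p(\phi)\,p(\sg_1)^{-1}p(\phi)^{-1}=p(\sg_2)^{-\ep}$.
\end{proof}

\begin{remark}
In \cite{ABP1} the necessary conditions are also proved for some fields
that are not algebraically closed. Extending scalars to an algebraic
closure shows that Theorem \ref{Thm:Necessary} holds over every field of
characteristic 0 containing all roots of unity.
\end{remark}

\section{The isomorphism theorem}\label{Sec:Main}

The next lemma supplies the algebraic groups to which we apply Theorem
\ref{Thm:Erasing}.

\begin{lemma}\label{Lemma:V}
Let $\fm=\h\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha$ be a subalgebra of
$\g$, where $\Phi$ is a finite set of real roots. Let $\sg$ be a finite
order automorphism of $\g$ with $\sg\fm=\fm$. Then $\g$ has a finite
dimensional generating subspace $V$ such that $\sg\in G_V$, and such that
$G_V^\circ$ contains $D$ and $\exp(\ad\g_\alpha)$ for all
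$\alpha\in\Phi$.
\end{lemma}

\begin{proof}
Let $V$ be the $\fm$-submodule of $\g$ generated by $\h$, the $e_i$, the
$f_i$ and their images under the powers of $\sg$. It is $\sg$-stable. It
is finite dimensional by the Poincar\'e-Birkhoff-Witt theorem, because
$\fm$ has a finite basis of ad-locally finite elements. Being an
$\h$-submodule, $V$ is $Q$-graded and hence $T$-stable. It contains
$\fc$, so it is $U$-stable. Thus the connected groups $T$, $U$ and
$\exp(\ad\g_\alpha)$, $\alpha\in\Phi$, all act algebraically on $V$, and
so they lie in $G_V^\circ$.
\end{proof}

\begin{theorem}\label{Thm:Project}
If $\sg\in\Aut(\g)$ has finite order, then $\sg\approx p(\sg)$.
\end{theorem}

\begin{proof}
It suffices to find $\tau\in\Out(A)$ with $\sg\approx\tau$, for then
$\tau$ is conjugate to $p(\sg)$ by Theorem \ref{Thm:Necessary}(b). So we
are free to replace $\sg$ by any finite order automorphism equivalent to
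it under $\approx$, and in particular by a conjugate.

\smallskip
\emph{Step 1: We may assume that $\sg$ stabilizes a subalgebra $\fm$ as
in Lemma \ref{Lemma:V}.}
The group $G^+=ED\rtimes\Aut(A)$ acts on both buildings
$\mathcal B^\pm$. If $\sg\in G^+$, then by (F3) and (F4) it stabilizes an
$E$-conjugate $\fp^+$ of some $\fp_X^+$ and an $E$-conjugate $\fp^-$ of
some $\fp_Y^-$, with $X$ and $Y$ of finite type. Otherwise
$\sg\in G^+\omega$. We then choose $\fp^+$ stable under $\sg^2\in G^+$
and put $\fp^-=\sg\fp^+$, which has the required form because
$\omega\fp_X^+=\fp_X^-$. In either case $\sg$ stabilizes
$\fm=\fp^+\cap\fp^-$. After conjugating, (F3) lets us assume that
$\fm=\fp_X^+\cap n_w\fp_Y^-$. This subalgebra contains $\h$, and its
roots lie in
\[
\Delta_X\ \cup\ w\Delta_Y\ \cup\ (\Delta^+\cap w\Delta^-),
\]
which is a finite set of real roots.

\smallskip
\emph{Step 2: We may assume that $\sg\h=\h$.}
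Take $V$ from Lemma \ref{Lemma:V}. The weight spaces of $T$ in $\g$ are
$\h$ and the root spaces, so the centralizer of $T$ in $G_V$ is
$D=T\times U$. As $U$ is unipotent, $T$ is a maximal torus of $G_V$.
Maximal tori are conjugate under $G_V^\circ$ \cite[11.3]{B}, so the
normalizer $N$ of $T$ in $G_V$ meets $G_V^\circ\sg$. Hence
$G_V^\circ\sg$ contains a component of $N$, and by Lemma
\ref{Lemma:Torsion} it contains some $\rho\in N$ of finite order. Then
$\rho$ stabilizes $\g^T=\h$, and $\sg\approx\rho$ by Theorem
\ref{Thm:Erasing}.

\smallskip
\emph{Step 3: Passage to $\Out(A)$.}
By (F2), $\sg$ acts on $Q$ as $\pm u$, where $u\in W\rtimes\Aut(A)$ has
finite order and the sign is $+$ in finite type. By (F4), applied to the
Coxeter complex of $W$, the element $u$ stabilizes a residue $vW_X$ with
$X$ of finite type. Replacing $\sg$ by $n_v^{-1}\sg n_v$, we may assume
that $v=1$. Then $u=w\nu$ with $w\in W_X$, $\nu\in\Aut(A)$ and
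$\nu X=X$. Let $\tau\in\Out(A)$ be $\nu$ or $\omega\nu$ according as the
sign is $+$ or $-$. Since $\sg$ and $n_w\tau$ stabilize $\h$ and induce
the same map on $Q$, we have
\[
\sg=d\,n_w\,\tau\qquad\text{for some }d\in D.
\]
Now $\tau$ has finite order and stabilizes $\fl_X$. Lemma \ref{Lemma:V},
applied to $\fl_X$ and $\tau$, gives a new subspace $V$ with
$\tau\in G_V$ and $d,n_w\in G_V^\circ$. So $\sg\approx\tau$ by Theorem
\ref{Thm:Erasing}.
\end{proof}

We have arrived at the main theorem of \cite{ABP1}.

\begin{theorem}\label{Thm:Main}
Let $\g=\g(A)$ be an indecomposable symmetrizable Kac-Moody Lie algebra
over an algebraically closed field $k$ of characteristic 0. For any
finite order automorphisms $\sg_1,\sg_2$ of $\g$,
\[
L(\g,\sg_1)\simeq_k L(\g,\sg_2)\iff p(\sg_1)\sim p(\sg_2).
\]
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{Thm:Necessary}(b). If $p(\sg_1)\sim p(\sg_2)$,
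then Theorem \ref{Thm:Project} and Lemma \ref{Lemma:Basic}(a) give
\[
L(\g,\sg_1)\simeq_k L(\g,p(\sg_1))\simeq_k L(\g,p(\sg_2))
\simeq_k L(\g,\sg_2).\qedhere
\]
\end{proof}

\begin{corollary}\label{Cor:Main}
For any finite order automorphisms $\sg_1,\sg_2$ of $\g'$,
\[
L(\g',\sg_1)\simeq_k L(\g',\sg_2)\iff p(\sg_1)\sim p(\sg_2).
\]
\end{corollary}

\begin{proof}
Necessity is again Theorem \ref{Thm:Necessary}(b). For the converse, let
$\sg\in\Aut(\g')$ satisfy $\sg^m=1$. By (F1) it extends to some
$\tilde\sg\in\Aut(\g)$, and $\tilde\sg^m$ lies in the normal subgroup
$U$. This element has a unique $m$th root $u$ in the vector group $U$,
and by uniqueness $u$ commutes with $\tilde\sg$. So $\tilde\sg u^{-1}$ is
an extension of $\sg$ of finite order. Apply Theorem \ref{Thm:Main} to
such extensions of $\sg_1$ and $\sg_2$, and pass to derived algebras
using Lemma \ref{Lemma:Basic}(b).
\end{proof}

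\begin{thebibliography}{ABP2}

\bibitem[AB]{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory
and Applications}, Graduate Texts in Math.\ 248, Springer, 2008.

\bibitem[ABP1]{ABP1} B.~Allison, S.~Berman and A.~Pianzola, Covering
algebras II: Isomorphism of loop algebras, \emph{J. Reine Angew. Math.}
571 (2004), 39--71; arXiv:math/0211068.

\bibitem[ABP2]{ABP2} B.~Allison, S.~Berman and A.~Pianzola, Multiloop
algebras, iterated loop algebras and extended affine Lie algebras of
nullity 2, \emph{J. Eur. Math. Soc.} 16 (2014), 327--385;
arXiv:1002.2674.

\bibitem[B]{B} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed.,
Graduate Texts in Math.\ 126, Springer, 1991.

\bibitem[CM]{CM} P.-E.~Caprace and B.~M\"uhlherr, Isomorphisms of
Kac-Moody groups which preserve bounded subgroups, \emph{Adv. Math.} 206
(2006), 250--278; arXiv:math/0506535.

\bibitem[D]{D} M.~W.~Davis, Buildings are CAT(0), in \emph{Geometry and
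Cohomology in Group Theory (Durham, 1994)}, London Math.\ Soc.\ Lecture
Note Ser.\ 252, Cambridge Univ.\ Press, 1998, 108--123.

\bibitem[G]{G} F.~Gantmacher, Canonical representation of automorphisms
of a complex semi-simple Lie group, \emph{Mat. Sbornik} 5(47) (1939),
101--146.

\bibitem[K]{K} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd
ed., Cambridge Univ.\ Press, 1990.

\bibitem[KW]{KW} V.~G.~Kac and S.~P.~Wang, On automorphisms of Kac-Moody
algebras and groups, \emph{Adv. Math.} 92 (1992), 129--195.

\bibitem[M]{M} T.~Marquis, \emph{An Introduction to Kac-Moody Groups over
Fields}, European Math.\ Soc., 2018.

\bibitem[PK]{PK} D.~H.~Peterson and V.~G.~Kac, Infinite flag varieties
and conjugacy theorems, \emph{Proc. Nat. Acad. Sci. U.S.A.} 80 (1983),
1778--1782.

\bibitem[P1]{P1} A.~Pianzola, Affine Kac-Moody Lie algebras as torsors
over the punctured line, \emph{Indag. Math. (N.S.)} 13 (2002), 249--257;
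arXiv:math/0203277.

\bibitem[P2]{P2} A.~Pianzola, Vanishing of $H^1$ for Dedekind rings and
applications to loop algebras, \emph{C. R. Acad. Sci. Paris, Ser. I} 340
(2005), 633--638.

\end{thebibliography}
\end{document}
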